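\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\sss}{{s(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Democracy functions in variable Lebesgue spaces]{Democracy functions in variable Lebesgue spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cruz-Uribe, Hern\'andez and Martell that determines the right and left democracy functions of admissible wavelet bases in variable Lebesgue spaces. The square function of any sum of $N$ normalized wavelets has modular comparable to $N$. This gives the upper and lower bounds together, and a single construction shows that both are attained. The argument also applies to weighted variable Lebesgue spaces and to variable exponent Triebel-Lizorkin spaces.
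\end{abstract}

\maketitle

\section{Introduction}

Let $\{b_j\}_{j=1}^\infty$ be an unconditional basis of a Banach space $X$. For $x=\sum_j\lambda_jb_j\in X$, denote by $\sigma_N(x)$ the distance from $x$ to the set of linear combinations of $N$ basis elements. The greedy approximation $G_N(x)$ is obtained by keeping the $N$ terms $\lambda_jb_j$ of largest norm. Its efficiency is governed by the right and left democracy functions
\[
h_r(N)=\sup_{\card(\Gamma)=N}\bigg\|\sum_{j\in\Gamma}\frac{b_j}{\|b_j\|_X}\bigg\|_X,
\qquad
h_l(N)=\inf_{\card(\Gamma)=N}\bigg\|\sum_{j\in\Gamma}\frac{b_j}{\|b_j\|_X}\bigg\|_X .
\]
By a theorem of Konyagin and Temlyakov~\cite{KT}, the estimate $\|x-G_N(x)\|_X\le C\sigma_N(x)$ holds for all $x$ and $N$ exactly when the basis is democratic, that is, when $h_r$ and $h_l$ are comparable.

Temlyakov~\cite{T} showed that the Haar system, and hence every wavelet basis equivalent to it, is democratic in $L^p$, $1<p<\infty$. Democracy fails in the other reflexive Orlicz spaces, where $h_r$ and $h_l$ were computed by Garrig\'os, Hern\'andez and Martell~\cite{GHM}. Kopaliani~\cite{Ko} found that it also fails in the variable Lebesgue space $\Lp(\R)$ when the exponent is not constant. Cruz-Uribe, Hern\'andez and Martell~\cite{CHM} then obtained the following sharp result in every dimension. Here $p_-$ and $p_+$ are the essential infimum and supremum of $\pp$; the remaining terms are defined in Section~\ref{section:variable}.

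\begin{theorem}\label{thm:democracy}
Let $\pp$ be an exponent with $1<p_-\le p_+<\infty$ for which the Hardy-Littlewood maximal operator is bounded on $\Lp(\R^n)$. Then for every admissible orthonormal wavelet family $\Psi$, the democracy functions in $\Lp(\R^n)$ are
\[
h_r(N)\approx N^{1/p_-},\qquad h_l(N)\approx N^{1/p_+},\qquad N\ge1 .
\]
\end{theorem}

For an unconditional basis, the least constant $C_N$ such that $\|x-G_N(x)\|_X\le C_N\sigma_N(x)$ for all $x$ is comparable to $\max_{k\le N}h_r(k)/h_l(k)$; see Wojtaszczyk~\cite[Theorem~4]{W}. As in~\cite{CHM}, this yields a Lebesgue-type inequality.

\begin{cor}\label{cor:lebesgue}
In the setting of Theorem~\ref{thm:democracy}, every $f\in\Lp(\R^n)$ satisfies
\[
\|f-G_N(f)\|_\pp\le C\,N^{\frac1{p_-}-\frac1{p_+}}\,\sigma_N(f),
\]
and the order of growth in $N$ cannot be improved.
\end{cor}

Our purpose is to give a simpler proof of Theorem~\ref{thm:democracy}. Like the proof in~\cite{CHM}, which is the only earlier one known to us, it starts from the standard square function characterization of $\Lp$. From there the original argument has three stages.
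\begin{enumerate}
\item An $A_\infty$-type estimate for $\|\chi_E\|_\pp/\|\chi_Q\|_\pp$ is derived from duality, the maximal inequality on the dual space, a Rubio de Francia iteration and the theory of $A_1$ weights.
\item The square function is replaced by a sum over disjoint sets, by means of the lighted and shaded cubes of~\cite{GHM} and a combinatorial lemma that counts them.
\item Sharpness is proved by two different constructions. The one for $h_l$ needs a further estimate for $\|\chi_Q\|_\pp$ in terms of the harmonic mean of $\pp$ on $Q$.
\end{enumerate}

We need neither the $A_\infty$-type estimate, nor the lighted cubes, nor the harmonic mean. We estimate the modular $\int|f(x)|^{p(x)}\,dx$ of the square function instead of its norm. The modular is comparable to the number of wavelets, however their cubes overlap, and both bounds follow at once. For sharpness we use the maximal operator to restrict the whole square function to a set where $\pp$ is almost constant, which works equally well at $p_-$ and at $p_+$. Both steps rest on one elementary estimate, Lemma~\ref{lemma:half}.

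Several of the ingredients are known. Comparing a sum over nested cubes with its largest term is a standard device~\cite{T,CDH}, also used in~\cite{CHM}. For constant $p$, integrating this comparison term by term proves democracy in $L^p(w)$, and only reverse doubling of $w$ is needed for this step; see Izuki~\cite{I1} and Bern\'a and Blasco~\cite[Section~2]{BB}. Proposition~\ref{prop:bounds} carries that argument over to the modular, and Lemma~\ref{lemma:parent} adapts the classical proof that doubling measures are reverse doubling. The use of the maximal operator to pass from cubes to large subsets is familiar from Frazier and Jawerth~\cite{FJ}; for one cube it appears in \cite[Lemma~3.2]{CHM}. Our extremal cubes are placed at density points, as in~\cite{CHM}. Sets on which $\pp$ is almost constant also underlie the copies of $\ell^q$ in $\Lp$ found by F.~L.~Hern\'andez and Ruiz~\cite{HR}.

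Section~\ref{section:variable} collects the definitions and background, and Section~\ref{section:proof} contains the proof of Theorem~\ref{thm:democracy}. In Sections~\ref{section:weighted} and~\ref{section:TL} we recover the extensions in~\cite{CHM} to weighted spaces and Triebel-Lizorkin spaces. We write $a\lesssim b$ when $a\le Cb$, and $a\approx b$ when $a\lesssim b\lesssim a$. The constants may depend on the space and on $\Psi$, but never on $N$ or on the choice of cubes.

\section{Variable Lebesgue spaces}
\label{section:variable}

\subsection*{Basic properties}
A general reference for this material is~\cite{CF}. Let $\pp:\R^n\to[1,\infty)$ be measurable, with $p_+<\infty$. We write $p_-(E)$ and $p_+(E)$ for its essential infimum and supremum on a set $E$. The modular and the norm of a measurable function $f$ are
\[
\rho(f)=\int_{\R^n}|f(x)|^{p(x)}\,dx,
\qquad
\|f\|_\pp=\inf\{\lambda>0:\rho(f/\lambda)\le1\},
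\]
and $\Lp=\Lp(\R^n)$ is the space on which they are finite. If $f\in\Lp$ is not zero, then $\rho(f/\lambda)$ decreases continuously from $\infty$ to $0$ as $\lambda$ increases, and so
\begin{equation}\label{eqn:unit}
\rho\big(f/\|f\|_\pp\big)=1 .
\end{equation}
We will use the usual comparison of norm and modular in the following form.

\begin{lemma}\label{lemma:modular}
If $f\in\Lp$ is not zero and vanishes outside $E$, then
\[
\|f\|_\pp=\rho(f)^{1/r}\quad\text{for some } r\in[p_-(E),p_+(E)].
\]
\end{lemma}

\begin{proof}
Let $\lambda=\|f\|_\pp$. By~\eqref{eqn:unit}, $d\mu=|f(x)/\lambda|^{p(x)}\,dx$ is a probability measure on $E$. Hence $\rho(f)=\int_E\lambda^{p(x)}\,d\mu$ lies between $\lambda^{p_-(E)}$ and $\lambda^{p_+(E)}$, and so equals $\lambda^r$ for some $r$ in the given interval.
\end{proof}

\subsection*{The Hardy-Littlewood maximal operator and weights}
All cubes have sides parallel to the axes. The maximal operator is
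\[
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f(y)|\,dy .
\]
For $1<p<\infty$, the class $A_p$ consists of the positive, locally integrable functions $w$ for which
\[
[w]_{A_p}=\sup_Q\bigg(\frac1{|Q|}\int_Qw\,dx\bigg)\bigg(\frac1{|Q|}\int_Qw^{-\frac1{p-1}}\,dx\bigg)^{p-1}<\infty .
\]
As usual, constants in weighted inequalities depend on $w$ only through an upper bound for $[w]_{A_p}$.

\subsection*{Wavelets}
Let $\D$ be the set of dyadic cubes $Q=2^{-j}([0,1)^n+k)$, $j\in\Z$, $k\in\Z^n$. Given $\Psi=\{\psi^1,\dots,\psi^L\}\subset L^2(\R^n)$, put $\psi^l_Q(x)=2^{jn/2}\psi^l(2^jx-k)$. We call $\Psi$ an orthonormal wavelet family when these functions form an orthonormal basis of $L^2(\R^n)$. It is admissible when, in addition, the square function
\[
\W_\Psi f=\bigg(\sum_{l=1}^L\sum_{Q\in\D}|\langle f,\psi_Q^l\rangle|^2\,\frac{\chi_Q}{|Q|}\bigg)^{1/2}
\]
satisfies $\|\W_\Psi f\|_{L^p(w)}\approx\|f\|_{L^p(w)}$ whenever $1<p<\infty$ and $w\in A_p$. The following known result makes $\Psi$ a basis of $\Lp$, so that its democracy functions are defined.

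\begin{theorem}\label{thm:wavelets}
Under the hypotheses of Theorem~\ref{thm:democracy}, the functions $\psi^l_Q$ form an unconditional basis of $\Lp$, and $\|\W_\Psi f\|_\pp\approx\|f\|_\pp$ for all $f\in\Lp$.
\end{theorem}

See \cite[Theorem~4.27]{CMP}, where it is stated for log-H\"older continuous exponents, and also~\cite{I2,Ko}. In the present generality it comes from the extrapolation theorem \cite[Corollary~5.32]{CF}, which says the following. If a family of pairs $(g,h)$ of non-negative functions satisfies $\|g\|_{L^2(w)}\lesssim\|h\|_{L^2(w)}$ for all $w\in A_2$, then it satisfies $\|g\|_\pp\lesssim\|h\|_\pp$ for every $\pp$ as in Theorem~\ref{thm:democracy}. The norm equivalence, which is all that our proof uses, is the case of the pairs $(\W_\Psi f,|f|)$ and $(|f|,\W_\Psi f)$.

\section{Proof of Theorem~\ref{thm:democracy}}
\label{section:proof}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:democracy}. Let $K\ge2$ be twice the norm of $M$ on $\Lp$. For each cube $Q$ set
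\[
u_Q=\frac{\chi_Q}{\|\chi_Q\|_\pp},
\]
so that $\rho(u_Q)=1$ by~\eqref{eqn:unit}. Our first lemma says that little is lost if we discard half of each cube.

\begin{lemma}\label{lemma:half}
Let $Q_1,\dots,Q_N$ be pairwise disjoint cubes, and let $E$ be a measurable set with $|E\cap Q_j|\ge\frac12|Q_j|$ for all $j$. Then $f=\sum_ju_{Q_j}$ satisfies
\[
K^{-1}\|f\|_\pp\le\|f\chi_E\|_\pp\le\|f\|_\pp,
\qquad
K^{-p_+}N\le\rho(f\chi_E)\le N .
\]
\end{lemma}

\begin{proof}
The function $f$ is constant on $Q_j$, and the average of $f\chi_E$ over $Q_j$ is at least half of this constant. Thus $f\le2M(f\chi_E)$, which gives the norm estimate. For a single cube that estimate reads $K^{-1}\le\|u_{Q_j}\chi_E\|_\pp\le1$, so $K^{-p_+}\le\rho(u_{Q_j}\chi_E)\le1$ by Lemma~\ref{lemma:modular}. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lemma:parent}
If $R$ is the dyadic parent of $Q\in\D$, then
\[
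\|\chi_Q\|_\pp\le\theta\,\|\chi_R\|_\pp,
\qquad\text{where }\ \theta=(1-K^{-p_+})^{1/p_+}<1 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:half}, applied to the single cube $R$ and to $E=R\setminus Q$, gives
\[
\rho(u_R\chi_Q)=1-\rho(u_R\chi_E)\le1-K^{-p_+}.
\]
By Lemma~\ref{lemma:modular}, $\|u_R\chi_Q\|_\pp\le\theta$, which is the assertion.
\end{proof}

We turn to the wavelets. Given a finite set $\Gamma\subset\D\times\{1,\dots,L\}$, define
\[
F_\Gamma=\sum_{(Q,l)\in\Gamma}\frac{\psi^l_Q}{\|\psi^l_Q\|_\pp},
\qquad
S_\Gamma=\bigg(\sum_{(Q,l)\in\Gamma}u_Q^2\bigg)^{1/2}.
\]
Since $\W_\Psi\psi^l_Q=|Q|^{-1/2}\chi_Q$, Theorem~\ref{thm:wavelets} gives $\|\psi^l_Q\|_\pp\approx|Q|^{-1/2}\|\chi_Q\|_\pp$. Hence $\W_\Psi F_\Gamma\approx S_\Gamma$ pointwise, and by the same theorem
\begin{equation}\label{eqn:reduction}
\|F_\Gamma\|_\pp\approx\|S_\Gamma\|_\pp .
\end{equation}
It remains to bound $\|S_\Gamma\|_\pp$ and to show that the bounds are attained.

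\begin{prop}\label{prop:bounds}
If $\card(\Gamma)=N$, then $\rho(S_\Gamma)\approx N$. Consequently,
\[
N^{1/p_+}\lesssim\|S_\Gamma\|_\pp\lesssim N^{1/p_-}.
\]
\end{prop}

\begin{proof}
Let $m(x)=\max_{(Q,l)\in\Gamma}u_Q(x)$. The dyadic cubes containing $x$ are nested, and each occurs at most $L$ times in $\Gamma$. By Lemma~\ref{lemma:parent}, passing from one of them to its parent multiplies $u_Q(x)$ by at most $\theta$. Summing a geometric series, we get for every $t\ge1$
\begin{equation}\label{eqn:geometric}
m(x)\le\bigg(\sum_{(Q,l)\in\Gamma}u_Q(x)^t\bigg)^{1/t}
\le\sum_{(Q,l)\in\Gamma}u_Q(x)\le\frac{L}{1-\theta}\,m(x).
\end{equation}
Compare the cases $t=2$ and $t=p(x)$. Since $p_+<\infty$, we find that
\[
S_\Gamma(x)^{p(x)}\approx\sum_{(Q,l)\in\Gamma}u_Q(x)^{p(x)}
\]
almost everywhere, with constants independent of $x$. Each term on the right has integral $1$, so $\rho(S_\Gamma)\approx N$. By Lemma~\ref{lemma:modular}, $\|S_\Gamma\|_\pp\approx N^{1/r}$ for some $r\in[p_-,p_+]$, with constants independent of $r$.
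\end{proof}

\begin{prop}\label{prop:sharp}
Let $p_*$ be either $p_-$ or $p_+$. For each $N$ there is a set $\Gamma$ such that $\card(\Gamma)=N$ and $\|S_\Gamma\|_\pp\approx N^{1/p_*}$.
\end{prop}

\begin{proof}
The set
\[
E=\Big\{x\in\R^n:\Big|\frac1{p(x)}-\frac1{p_*}\Big|\le\frac1N\Big\}
\]
has positive measure, so by the Lebesgue density theorem it has $N$ distinct points of density. Sufficiently small dyadic cubes $Q_1,\dots,Q_N$ containing these points are pairwise disjoint and satisfy $|E\cap Q_j|\ge\frac12|Q_j|$. Take $\Gamma=\{(Q_j,1):1\le j\le N\}$, so that $S_\Gamma=\sum_ju_{Q_j}$. By Lemmas~\ref{lemma:half} and~\ref{lemma:modular},
\[
\|S_\Gamma\|_\pp\approx\|S_\Gamma\chi_E\|_\pp=\rho(S_\Gamma\chi_E)^{1/r}\approx N^{1/r}
\]
for some $r\in[p_-(E),p_+(E)]$. Since $|1/r-1/p_*|\le1/N$ and $N^{1/N}\le2$, the numbers $N^{1/r}$ and $N^{1/p_*}$ differ by a factor of at most $2$.
\end{proof}

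In view of~\eqref{eqn:reduction}, Proposition~\ref{prop:bounds} gives $h_r(N)\lesssim N^{1/p_-}$ and $h_l(N)\gtrsim N^{1/p_+}$, and Proposition~\ref{prop:sharp} gives the two reverse inequalities. This proves Theorem~\ref{thm:democracy}. \qed

\medskip

Theorem~\ref{thm:wavelets} was used only to obtain~\eqref{eqn:reduction}, and for the Haar system it is not needed even there. In that case $|\psi^l_Q|=|Q|^{-1/2}\chi_Q$, so $|F_\Gamma|\lesssim m$ by~\eqref{eqn:geometric}. On the other hand, for $(Q,l)\in\Gamma$ orthogonality gives
\[
\frac1{|Q|}\int_Q|F_\Gamma|\,dx\ge|Q|^{-1/2}\langle F_\Gamma,\psi^l_Q\rangle=\frac1{\|\chi_Q\|_\pp},
\]
so $m\le MF_\Gamma$. Therefore $\|F_\Gamma\|_\pp\approx\|m\|_\pp\approx\|S_\Gamma\|_\pp$.

\section{Weighted Variable Lebesgue Spaces}
\label{section:weighted}

Let $w$ be measurable, with $0<w<\infty$ almost everywhere, and let $\Lp(w)$ be the space with norm $\|fw\|_\pp$. Define $\cpp$ by $1/p(x)+1/p'(x)=1$. One writes $w\in A_\pp$ if $\|w\chi_Q\|_\pp\|w^{-1}\chi_Q\|_\cpp\lesssim|Q|$ for all cubes $Q$. The next result is \cite[Theorem~4.1]{CHM}.

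\begin{theorem}\label{thm:weighted}
Let $1<p_-\le p_+<\infty$ and $w\in A_\pp$, and assume that $M$ is bounded on $\Lp(w)$ and on $L^\cpp(w^{-1})$. Then every admissible orthonormal wavelet family satisfies $h_r(N)\approx N^{1/p_-}$ and $h_l(N)\approx N^{1/p_+}$ in $\Lp(w)$.
\end{theorem}

\begin{proof}
Cruz-Uribe and Wang~\cite{CW} proved that under these hypotheses the extrapolation theorem stated in Section~\ref{section:variable} holds with the conclusion $\|gw\|_\pp\lesssim\|hw\|_\pp$. Thus $\|(\W_\Psi f)w\|_\pp\approx\|fw\|_\pp$.

In Section~\ref{section:proof}, replace $\|f\|_\pp$ by $\|fw\|_\pp$ and $\rho(f)$ by $\rho(fw)$. The functions $u_Q$ are well defined because $0<\|w\chi_Q\|_\pp<\infty$. The new modular is the integral of $|f(x)|^{p(x)}$ against the measure $w(x)^{p(x)}\,dx$, and \eqref{eqn:unit} and Lemma~\ref{lemma:modular} apply to $fw$. With $K$ equal to twice the norm of $M$ on $\Lp(w)$, the proof of Theorem~\ref{thm:democracy} now holds word for word. In particular, the density points are still taken with respect to Lebesgue measure.
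\end{proof}

\section{Variable Exponent Triebel-Lizorkin Spaces}
\label{section:TL}

We now allow exponents $\pp$ and $\qq$ with $0<p_-\le p_+<\infty$ and $0<q_-\le q_+<\infty$. Then $\|\cdot\|_\pp$ is a quasi-norm, and \eqref{eqn:unit} and Lemma~\ref{lemma:modular} hold with the same proofs. We assume that $M$ is bounded on $L^{\pp/p_0}$ for some $0<p_0<p_-$. This is true when $\pp$ is log-H\"older continuous locally and at infinity~\cite{CF}.

There are two cases. In the homogeneous case, $\D'=\D$ and the smoothness $\sss$ is constant. In the nonhomogeneous case, $\D'=\{Q\in\D:|Q|\le1\}$, and $\sss$ is bounded and satisfies $|s(x)-s(y)|\lesssim1/\log(1/|x-y|)$ for $0<|x-y|<1/2$. In either case let $X$ be a space with basis $\{\psi^l_Q:Q\in\D',\,1\le l\le L\}$ in which finite sums satisfy
\begin{equation}\label{eqn:TL}
\bigg\|\sum_{Q,l}a^l_Q\psi^l_Q\bigg\|_X\approx
\bigg\|\bigg(\sum_{Q,l}\Big(|a^l_Q|\,|Q|^{-\frac{\sss}{n}-\frac12}\chi_Q\Big)^{\qq}\bigg)^{1/\qq}\bigg\|_\pp .
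\end{equation}
This is how the homogeneous space $\dot F^s_{\pp,\qq}$ is defined in~\cite{CHM}. For the nonhomogeneous space $F^\sss_{\pp,\qq}$, with log-H\"older continuous $\pp$ and $\qq$ and sufficiently regular wavelets, it is the characterization due to Kempka~\cite{Ke}. (The scaling function counts as one more wavelet on each cube of measure $1$.) The next result therefore contains \cite[Theorems~5.1 and~5.2]{CHM}.

\begin{theorem}\label{thm:TL}
Under these assumptions, the democracy functions of the wavelet basis of $X$ satisfy $h_r(N)\approx N^{1/p_-}$ and $h_l(N)\approx N^{1/p_+}$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lemma:half}, use the inequality $f^{p_0}\le2M(f^{p_0}\chi_E)$ and the identity $\||g|^{p_0}\|_{\pp/p_0}=\|g\|_\pp^{p_0}$. This gives that lemma, and hence Lemma~\ref{lemma:parent}, with $K^{p_0}$ equal to twice the norm of $M$ on $L^{\pp/p_0}$. Let $t_0=\min(1,p_-,q_-)$. Summing a geometric series with ratio $\theta^{t_0}$, we obtain in place of~\eqref{eqn:geometric}
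\begin{equation}\label{eqn:geometric-TL}
m(x)\le\bigg(\sum_{(Q,l)\in\Gamma}u_Q(x)^t\bigg)^{1/t}\le\Big(\frac{L}{1-\theta^{t_0}}\Big)^{1/t_0}m(x),\qquad t\ge t_0 .
\end{equation}
Propositions~\ref{prop:bounds} and~\ref{prop:sharp} follow as before. The cubes in the latter can be taken arbitrarily small, and so in $\D'$.

It remains to check the analog of~\eqref{eqn:reduction}. In both cases $(s(x)-s(y))\log|Q|$ is uniformly bounded for $x,y\in Q\in\D'$. Hence there are numbers $c_Q$ with $|Q|^{-s(x)/n-1/2}\approx c_Q$ on $Q$, and \eqref{eqn:TL} gives $\|\psi^l_Q\|_X\approx c_Q\|\chi_Q\|_\pp$. By~\eqref{eqn:TL} again, and then by~\eqref{eqn:geometric-TL} with $t=q(x)$ and $t=2$,
\[
\bigg\|\sum_{(Q,l)\in\Gamma}\frac{\psi^l_Q}{\|\psi^l_Q\|_X}\bigg\|_X
\approx\bigg\|\bigg(\sum_{(Q,l)\in\Gamma}u_Q^{\qq}\bigg)^{1/\qq}\bigg\|_\pp
\approx\|S_\Gamma\|_\pp . \qedhere
\]
\end{proof}

\end{document}
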